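\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Optimal differentiability by self-convolution]{Optimal differentiability
of positive definite functions on spheres by self-convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge recently showed that the Tr\"ubner--Ziegel bound on the differentiability of
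isotropic positive definite functions is attained on spheres of even dimension.
We give a short proof of the full theorem. The example with $2k$ derivatives at
zero is, up to a smooth factor, the self-convolution of a truncated power of
exponent $k-1/4$ on a spherical cap. Its missing derivative is detected by the
volume of the overlap of two nearly tangent caps. The construction is the same
in every dimension and uses neither Gegenbauer expansions nor dimension walks.
\end{abstract}
\maketitle

\section{Introduction}

The correlation function of an isotropic random field on a sphere is positive
definite, and so are many kernels used for spherical interpolation; an overview
is given in~\cite{Gneiting2013}. Positive definiteness forces such a function to
have a certain number of derivatives away from the origin. In Euclidean space the
exact number was determined by Gneiting~\cite{Gneiting1999}. This note concerns
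the exact number on spheres.

Let $\Sph^d$ be the unit sphere of $\R^{d+1}$, with geodesic distance
$\vartheta(x,z):=\arccos\ip xz$. We write $\Psi_d$ for the class of continuous
$\psi:[0,\pi]\to\R$ with $\psi(0)=1$ such that the matrix
\[
  \bigl(\psi(\vartheta(x_i,x_j))\bigr)_{i,j=1}^N
\]
is positive semidefinite for every finite set of distinct points
$x_1,\ldots,x_N\in\Sph^d$. The subclass for which all these matrices are positive
definite is $\Psi_d^+$. Derivatives at zero are those of the even continuation
$\psi_e(t):=\psi(|t|)$. We say that $\psi^{(n)}(\theta_0)$ exists when
$\psi^{(n-1)}$ is defined in a neighborhood of $\theta_0$ and is differentiable at
$\theta_0$.

The general lower bound on the number of derivatives is due to
Ziegel~\cite[Theorem~1.2]{Ziegel2014} for $k=0$, and to Tr\"ubner and
Ziegel~\cite[Theorem~1.1]{TrubnerZiegel2017} for all $k$.

\begin{theorem}\label{thm:TZ}
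For integers $d\ge1$ and $k\ge0$, every $\psi\in\Psi_d$ such that $\psi_e$ has
$2k$ derivatives at $0$ lies in $C^{\,2k+\lfloor(d-1)/2\rfloor}(0,\pi)$.
\end{theorem}

Both papers showed that the bound is attained for odd $d$ and left even $d$ open.
Ge~\cite[Theorem~1.2]{Ge2026} settled the even case in the following form.

\begin{theorem}[Ge]\label{thm:main}
For all integers $d=2m\ge2$ and $k\ge0$, some $\psi\in\Psi_d^+$ has the following
properties:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $\psi_e$ is $2k$ times differentiable at $0$;
  \item $\psi\in C^{2k+m-1}(0,\pi)$;
  \item $\psi^{(2k+m)}(\pi/2)$ does not exist;
  \item $\psi_e$ is not $2k+2$ times differentiable at $0$;
  \item $\psi\notin\Psi_{d+1}$.
\end{enumerate}
\end{theorem}

Ge's proof begins with a Legendre series on $\Sph^2$, whose nondifferentiability
is established through the boundary behavior of its Poisson integral. Two
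inductions, one with turning bands and one with the spherical mont\'ee, then carry
the example to general $d$ and $k$.

We prove Theorem~\ref{thm:main} directly in the given dimension. Take a function
on a spherical cap that behaves like the $\alpha$-th power of the distance to the
rim, and convolve it with itself. The result is automatically positive definite,
and it vanishes once the two caps are disjoint. Caps overlapping to depth $h$
share a volume of order $h^{(d+1)/2}$, so just before they separate the
convolution is at least of order $h^{2\alpha+(d+1)/2}$. We choose $\alpha=k-1/4$.
The lower bound is then $h^{2k+m}$, which gives~(iii), while the function on the
cap still has $k$ square-integrable derivatives, which gives~(i). Parts (ii), (iv)
and~(v) are formal consequences of (i), (iii) and Theorem~\ref{thm:TZ}, exactly as
in~\cite{Ge2026}. We use Theorem~\ref{thm:TZ} for nothing else.

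Self-convolution is a standard source of positive definite functions.
Convolutions of truncated powers on caps of $\Sph^2$ were studied by
Schreiner~\cite{Schreiner1997} and Freeden--Schreiner~\cite{FreedenSchreiner2006}.
The indicator of a cap is treated by Ziegel~\cite[Sec.~3]{Ziegel2014} and
Beatson--zu Castell~\cite[Sec.~5]{BeatsonZuCastell2017}, and its Euclidean
counterpart by Gneiting~\cite{GneitingHat}. Our contribution is the observation
that this construction, with the exponent $k-1/4$, solves the optimality problem.

Section~\ref{sec:construction} defines the example and proves its smoothness at
the origin and its strict positive definiteness. Section~\ref{sec:missing}
contains the overlap estimate and the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:index} records that the same example covers odd dimensions and
any prescribed interior point.

\section{Self-convolution and smoothness at the origin}\label{sec:construction}

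Fix integers $d\ge2$ and $k\ge0$ and a radius $r\in(0,\pi/2)$; for
Theorem~\ref{thm:main} we shall take $r=\pi/4$. Let $\sigma$ be surface measure on
$\Sph^d$. For any real $\alpha$, put $u_+^\alpha:=u^\alpha$ if $u>0$ and
$u_+^\alpha:=0$ if $u\le0$.

\subsection{The example}

For $u\in[-1,1]$ and $x,y\in\Sph^d$, define
\[
  g(u):=(u-\cos r)_+^{k-1/4},\qquad g_x(y):=g(\ip xy).
\]
Thus $g_x$ is positive on the open cap of radius $r$ about $x$ and zero elsewhere.
It belongs to $L^2(\sigma)$, because $g(u)\le(u-\cos r)_+^{-1/4}$ and
\begin{equation}\label{eq:integrable}
  \int_{\Sph^d}(\ip xy-\cos r)_+^{-1/2}\dd\sigma(y)
  =|\Sph^{d-1}|\int_{\cos r}^1\frac{(1-u^2)^{(d-2)/2}}{(u-\cos r)^{1/2}}\dd u
  <\infty.
\end{equation}
Since $\sigma$ is invariant under orthogonal maps, the formula
\begin{equation}\label{eq:phi}
  \phi(\vartheta(x,z)):=\int_{\Sph^d}g_x\,g_z\dd\sigma
\end{equation}
defines a function $\phi\ge0$ on $[0,\pi]$, and $\phi(0)>0$. Our example is
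\begin{equation}\label{eq:psi}
  \psi(\theta):=e^{\cos\theta-1}\,\frac{\phi(\theta)}{\phi(0)}.
\end{equation}
The exponential factor serves only to make strict positive definiteness immediate.

It is convenient to write \eqref{eq:phi} in cylindrical coordinates. Let
$\T:=\R/2\pi\Z$, let $B$ be the open unit ball of $\R^{d-1}$, and parametrize
$\Sph^d$, up to a null set, by
\[
  y=(\rho\cos s,\rho\sin s,w),\qquad (s,w)\in\T\times B,\qquad
  \rho:=\sqrt{1-\norm w^2}.
\]
The metric has determinant $\rho^2(1+\norm{\nabla\rho}^2)=1$, so
$\mathrm d\sigma=\mathrm ds\dd w$. Put $G(s,w):=g(\rho\cos s)$. Taking
$x=(1,0,\ldots,0)$ and $z=(\cos t,\sin t,0,\ldots,0)$ in \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:convolution}
  \phi(|t|)=\int_B\int_\T G(s,w)\,G(t-s,w)\dd s\dd w,\qquad |t|\le\pi.
\end{equation}

\subsection{Smoothness at the origin}

Each of the two factors in \eqref{eq:convolution} supplies $k$ derivatives.

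\begin{lemma}\label{lem:smooth}
The even continuation $\psi_e$ belongs to $C^{2k}[-\pi,\pi]$.
\end{lemma}

\begin{proof}
For fixed $w$, the function $\rho\cos s-\cos r$ has at most two zeros on $\T$.
Away from them $G(\cdot,w)$ is smooth, and the chain rule gives
\[
  |\partial_s^kG(s,w)|\le C_k\,(\rho\cos s-\cos r)_+^{-1/4}
\]
with $C_k$ independent of $s$ and $w$. By \eqref{eq:integrable}, both $G$ and
$\partial_s^kG$ lie in $L^2(\T\times B)$. If $k\ge1$, then $g\in C^{k-1}$. Hence,
for almost every $w$, the function $\partial_s^{k-1}G(\cdot,w)$ is continuous on
$\T$ and is $C^1$ off two points with integrable derivative; it is therefore
absolutely continuous.

Let $a_n(w):=(2\pi)^{-1/2}\int_\T G(s,w)e^{-ins}\dd s$, which is real because $G$
is even in $s$. Integration by parts shows that the corresponding coefficient of
$\partial_s^kG(\cdot,w)$ is $(in)^ka_n(w)$ for almost every $w$. With
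$b_n:=\int_Ba_n(w)^2\dd w\ge0$, Parseval's identity and \eqref{eq:convolution} give
\[
  \sum_{n\in\Z}(1+n^{2k})\,b_n=\norm G_2^2+\norm{\partial_s^kG}_2^2<\infty,
  \qquad
  \phi(|t|)=\sum_{n\in\Z}b_ne^{int}.
\]
The last series and its first $2k$ termwise derivatives converge uniformly.
Multiplying by $e^{\cos t-1}/\phi(0)$ proves the lemma.
\end{proof}

\subsection{Strict positive definiteness}

We use the classical fact that the Gaussian matrix
$K_{ij}:=e^{-\norm{x_i-x_j}^2/2}$ is positive definite for distinct points $x_i$ of
a Euclidean space~\cite[Theorem~6.10]{Wendland2005}. The argument is the usual one
for Schur products.

\begin{lemma}\label{lem:strict}
The function $\psi$ belongs to $\Psi_d^+$.
\end{lemma}

\begin{proof}
We have $\psi(0)=1$, and $\psi$ is continuous by Lemma~\ref{lem:smooth}. Let
$x_1,\ldots,x_N\in\Sph^d$ be distinct, and let $\mu>0$ be the least eigenvalue of
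$(K_{ij})$. On the sphere $K_{ij}=e^{\ip{x_i}{x_j}-1}$, so for real
$c_1,\ldots,c_N$,
\begin{align*}
  \sum_{i,j}c_ic_j\,\psi(\vartheta(x_i,x_j))
  &=\frac1{\phi(0)}\int_{\Sph^d}\sum_{i,j}K_{ij}\,(c_ig_{x_i})(c_jg_{x_j})\dd\sigma\\
  &\ge\frac\mu{\phi(0)}\sum_ic_i^2\int_{\Sph^d}g_{x_i}^2\dd\sigma
   =\mu\sum_ic_i^2.\qedhere
\end{align*}
\end{proof}

\section{The missing derivative in even dimensions}\label{sec:missing}

The integrand in \eqref{eq:convolution} is nonnegative. We can therefore bound
$\psi$ from below by integrating over a single cylinder inside the overlap of the
two caps.

\subsection{Nearly tangent caps}

\begin{proposition}\label{prop:missing}
Let $d=2m$. Then $\psi$ vanishes on $[2r,\pi]$, and there is $c>0$ such that
\begin{equation}\label{eq:lower}
  \psi(2r-3h)\ge c\,h^{2k+m},\qquad 0<h\le r/4.
\end{equation}
Consequently $\psi^{(2k+m)}(2r)$ does not exist.
\end{proposition}

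\begin{proof}
Open caps of radius $r$ whose centers are at least $2r$ apart are disjoint, so
$\psi=0$ on $[2r,\pi]$.

\smallskip
\noindent\emph{Step 1: The lower bound.}
Put $\kappa:=\frac12\sin(r/2)$ and
\[
  Q:=\bigl\{(s,w): r-2h\le s\le r-h,\ \norm w^2\le\kappa h\bigr\}\subset\T\times B.
\]
On $Q$ we have $r/2\le s<r<\pi/2$, so the mean value theorem gives
$2\kappa h\le\cos s-\cos r\le2h$. Also
$0\le(1-\rho)\cos s\le1-\rho^2\le\kappa h$. Subtracting, we find that on $Q$
\[
  \kappa h\le\rho\cos s-\cos r\le2h,
  \qquad\text{and hence}\qquad
  G(s,w)\ge(\kappa h)^k(2h)^{-1/4}.
\]
For $t=2r-3h$, the reflection $(s,w)\mapsto(t-s,w)$ maps $Q$ onto itself. Thus
both factors in \eqref{eq:convolution} satisfy this bound on $Q$. The measure of
$Q$ is $h\,|B|\,(\kappa h)^{m-1/2}$, and therefore
\[
  \phi(2r-3h)\ge(\kappa h)^{2k}(2h)^{-1/2}\cdot h\,|B|\,(\kappa h)^{m-1/2}
  =\frac{|B|}{\sqrt{2\kappa}}\,(\kappa h)^{2k+m}.
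\]
Since $\psi\ge e^{-2}\phi/\phi(0)$, this proves \eqref{eq:lower}.

\smallskip
\noindent\emph{Step 2: Nonexistence of the derivative.}
Suppose that $\psi^{(2k+m)}(2r)$ exists. Computing derivatives from the right,
where $\psi$ vanishes, gives $\psi^{(j)}(2r)=0$ for $0\le j\le2k+m$. Taylor's
formula with Peano remainder, which needs the highest derivative only at the point
itself, then yields $\psi(2r-3h)=o(h^{2k+m})$ as $h\to0$. This contradicts
\eqref{eq:lower}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be given by \eqref{eq:psi} with $r=\pi/4$. Then $\psi\in\Psi_d^+$ by
Lemma~\ref{lem:strict}, part~(i) holds by Lemma~\ref{lem:smooth}, and part~(iii)
holds by Proposition~\ref{prop:missing}. Part~(ii) follows from (i) and
Theorem~\ref{thm:TZ}. If (iv) failed, Theorem~\ref{thm:TZ} for the pair $(d,k+1)$
would give $\psi\in C^{2k+m+1}(0,\pi)$. If (v) failed, the same theorem for the
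pair $(d+1,k)$ would give $\psi\in C^{2k+m}(0,\pi)$. Either conclusion
contradicts~(iii).
\end{proof}

\section{Optimality in all dimensions and at all interior points}\label{sec:index}

The radius $r$ was arbitrary, and positive definiteness passes to subspheres. The
example therefore also recovers the optimality in odd dimensions proved
in~\cite{Ziegel2014,TrubnerZiegel2017}.

\begin{corollary}
Let $d\ge1$, $k\ge0$ and $\theta_0\in(0,\pi)$. There is a nonnegative
$\psi\in\Psi_d^+$, vanishing on $[\theta_0,\pi]$, such that $\psi_e$ is $2k$ times
differentiable at $0$ and $\psi$ has no derivative of order
$2k+\lfloor(d-1)/2\rfloor+1$ at $\theta_0$. In particular, the order in
Theorem~\ref{thm:TZ} cannot be increased for any $d$ and $k$.
\end{corollary}

\begin{proof}
Put $m:=\lfloor(d-1)/2\rfloor+1$, so that $d\le2m$ and
$\Psi_{2m}^+\subset\Psi_d^+$. Take the function \eqref{eq:psi} in dimension $2m$
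with $r=\theta_0/2$, and apply Lemmas~\ref{lem:smooth} and~\ref{lem:strict} and
Proposition~\ref{prop:missing}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeatsonZuCastell2017}
R.~K. Beatson and W.~zu Castell,
\emph{Dimension hopping and families of strictly positive definite zonal basis
functions on spheres},
J. Approx. Theory \textbf{221} (2017), 22--37.

\bibitem{FreedenSchreiner2006}
W.~Freeden and M.~Schreiner,
\emph{Multiresolution analysis by spherical up functions},
Constr. Approx. \textbf{23} (2006), 241--259.

\bibitem{Ge2026}
Y.~Ge,
\emph{Optimal differentiability of isotropic positive definite functions on
even-dimensional spheres},
preprint, arXiv:2608.26092 (2026).

\bibitem{Gneiting1999}
T.~Gneiting,
\emph{On the derivatives of radial positive definite functions},
J. Math. Anal. Appl. \textbf{236} (1999), 86--93.

\bibitem{GneitingHat}
T.~Gneiting,
\emph{Radial positive definite functions generated by Euclid's hat},
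J. Multivariate Anal. \textbf{69} (1999), 88--119.

\bibitem{Gneiting2013}
T.~Gneiting,
\emph{Strictly and non-strictly positive definite functions on spheres},
Bernoulli \textbf{19} (2013), 1327--1349.

\bibitem{Schreiner1997}
M.~Schreiner,
\emph{Locally supported kernels for spherical spline interpolation},
J. Approx. Theory \textbf{89} (1997), 172--194.

\bibitem{TrubnerZiegel2017}
M.~Tr\"ubner and J.~F. Ziegel,
\emph{Derivatives of isotropic positive definite functions on spheres},
Proc. Amer. Math. Soc. \textbf{145} (2017), 3017--3031.

\bibitem{Wendland2005}
H.~Wendland,
\emph{Scattered Data Approximation},
Cambridge University Press, Cambridge, 2005.

\bibitem{Ziegel2014}
J.~F. Ziegel,
\emph{Convolution roots and differentiability of isotropic positive definite
functions on spheres},
Proc. Amer. Math. Soc. \textbf{142} (2014), 2063--2077.

\end{thebibliography}
\end{document}
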